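# Equilibrium Behaviors under Private Information and Noisy Monitoring

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a patient player who privately knows his payoffs and faces a sequence of myopic opponents. His type never changes, no type is committed, and his actions are observed with noise. Provided that types can be screened and that each type can sustain some intertemporal incentives on his own, we show that equilibrium action frequencies are described by a static mechanism design problem. Our necessary and sufficient conditions differ only in the participation constraint. They agree when a common stage-game equilibrium minmaxes every type, and also in the limit as the noise vanishes. All types can approach their mixed Stackelberg payoffs at once, which is impossible in general under complete information or perfect monitoring. Our proof provides incentives by applying scoring rules to the opponents' posterior belief.

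## 1 Introduction

A firm that deals with short-lived customers pays twice for its inability to commit. It cannot profit from randomizing its effort, since it must be willing to work whenever it is trusted (Fudenberg, Kreps and Maskin 1990). When effort is observed with noise, it must also be punished for bad luck (Fudenberg and Levine 1994). Patience removes neither loss. Reputation models remove both by assuming that the firm may be committed to a suitable mixed action (Fudenberg and Levine 1992).

This paper asks how a privately informed patient player behaves when all of his types are strategic. Li and Pei (2021) characterize a patient player's action frequencies when monitoring is perfect and he may be committed to a pure action. The equilibria they construct reveal the strategic type almost at once. They point out that no characterization of behavior is known when information stays private and the uninformed players are short-lived. We provide one for games with noisy monitoring.

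In our model, the patient player has finitely many payoff types, which need not be ordered or share ordinal preferences. His opponents care about his actions but not about his type. They observe a public signal that has full support and statistically identifies his action.

A *mechanism* assigns to each type a distribution over action profiles under which the myopic players best reply. Theorem 1 shows that a mechanism describes limit equilibrium behavior whenever no type prefers another type's distribution and a participation constraint holds. Conversely, every limit of equilibria is such a mechanism, with a weaker participation constraint. Theorem 2 closes the gap between the two constraints in games with a common punishment, and in general games as the noise vanishes. The resulting set depends on neither the prior nor the signal distribution. Our substantive assumption is that types can be screened and that each type could sustain some intertemporal incentives if he were known.

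It follows that an arbitrarily small amount of payoff uncertainty can remove both losses. Consider a product choice game in which a high-end sale is worth $1$, effort costs $0.7$, consumers demand effort with probability $1/2$, and the signal is correct with probability $0.8$. If the cost is known, a patient firm earns at most $1/15$. If consumers attach any positive probability to a cost of $0.71$, it can earn almost $0.65$, its mixed Stackelberg payoff. The noise is essential: under perfect monitoring, the bound in Pei (2021) holds the same firm to $0.3$.

The main step of our proof rewards one type according to the logarithm of the posterior probability that he is *not* that type. These rewards make him willing to randomize. They also telescope, so along every signal path they cost almost nothing over a long block of periods.

Hart (1985) and Shalev (1994) characterize equilibrium payoffs in undiscounted games with one-sided private information, and Pęski (2008, 2014) studies discounted games between patient players. Cripps and Thomas (2003) allow the uninformed player to be less patient, in which case Shalev's conditions remain necessary. The closest work is Pei (2021), who finds each type's highest payoff against myopic opponents in perfectly monitored trust games and related supermodular games. There, the most efficient type gains nothing from private information. Pei (2023) studies a communication game with private lying costs. The belief-free methods of Hörner and Lovo (2009) and Fudenberg and Yamamoto (2011) differ from ours, in which the myopic players' incentives depend on their beliefs. Escobar and Toikka (2013) and Hörner, Takahashi and Vieille (2015) study types that change over time.

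We borrow several ideas. From Pei (2021) we take the idea of letting one type exploit his opponents while other types preserve the average action, and of keeping a floor under the posterior. The direction-by-direction analysis is due to Fudenberg and Levine (1994), and its use with blocks to Hörner, Sugaya, Takahashi and Vieille (2011). Our steering argument follows Blackwell (1956). Assumption 3 plays the role of the interiority assumption in Pęski (2014).

The model is in Section 2, the results in Section 3, and the applications in Section 4. Section 5 explains what the results do not cover, and Section 6 concludes. The main proofs are in the appendix.

## 2 Model

A patient player 1, with discount factor $\delta\in(0,1)$, meets a new myopic player 2 in each period $t\in\{0,1,\dots\}$. His type $\theta$ is drawn once from a finite set $\Theta$, with $|\Theta|\ge2$, according to a full-support prior $\pi$. Only he observes it.

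Each period begins with a public draw $\xi_t\sim U[0,1]$. The players then simultaneously choose $a_t\in A$ and $b_t\in B$, where $A$ and $B$ are finite and $|A|\ge 2$. Stage payoffs are $u_\theta(a,b)$ for type $\theta$ and $u_2(a,b)$ for player 2. Player 1 maximizes his discounted average payoff. A signal $y_t$ is drawn from a finite set $Y$ according to $\rho(\cdot\mid a_t,b_t)$. The public history records $(\xi_t,b_t,y_t)$, and player 1 also remembers his own actions.

**Assumption 1.** *The signal has full support: $\underline\rho\equiv\min_{y,a,b}\rho(y\mid a,b)>0$. For every $b$, the vectors $\rho(\cdot\mid a,b)$, $a\in A$, are linearly independent.*

Let $\mathrm{NE}(\delta,\pi)$ be the set of Bayes Nash equilibria. Only player 2 can take play off the equilibrium path, and she does not care what follows, so non-credible threats play no role.

Let $\mathrm{BR}_2(\alpha)$ be player 2's best replies to $\alpha\in\Delta(A)$, and let $\Gamma$ be the set of mixed profiles $(\alpha,\beta)$ with $\mathrm{supp}(\beta)\subset\mathrm{BR}_2(\alpha)$. We call these profiles *obedient*. Their convex hull is the polytope

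$$\mathcal O\equiv\Big\{\gamma\in\Delta(A\times B)\ \Big|\ \sum_a\gamma(a,b)\big(u_2(a,b)-u_2(a,b')\big)\ge0\ \text{ for all } b,b'\Big\}.$$

Type $\theta$'s *mixed Stackelberg payoff* is $\max_{\gamma\in\mathcal O}u_\theta(\gamma)$. The next assumption holds for generic $u_2$.

**Assumption 2.** *Every action of player 2 that best replies to some mixed action also best replies to some completely mixed action.*

**Existing Results under Complete Information:** Suppose player 1's payoff function is known to be $g$. His minmax value is $\underline v(g)\equiv\min_{(\alpha,\beta)\in\Gamma}\max_a g(a,\beta)$. For a function $z$ on $B\times Y$, write $\mathbb E_{a,\beta}z$ for its expectation under $(a,\beta)$. Consider the numbers $k$ such that, for some $(\alpha,\beta)\in\Gamma$ and some $z$,

$$g(a,\beta)+\mathbb E_{a,\beta}z\le k\quad\text{for all } a,\text{ with equality on }\mathrm{supp}(\alpha).\tag{2.1}$$

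Let $\overline k(g)$ be their supremum subject to $z\le0$, and let $\underline k(g)$ be their infimum subject to $z\ge0$. Every stage-game Nash payoff lies between the two, and

$$\underline v(g)\le\underline k(g)\le\overline k(g)\le\max_{\gamma\in\mathcal O}g(\gamma).\tag{2.2}$$

Fudenberg and Levine (1994) show that $[\underline k(g),\overline k(g)]$ is the limit set of player 1's equilibrium payoffs. Our proofs use only the definitions of these numbers.

**Mechanisms:** A *mechanism* is a profile $\gamma=(\gamma_\theta)_{\theta\in\Theta}\in\mathcal O^\Theta$. Its payoff vector is $v(\gamma)\equiv(u_\theta(\gamma_\theta))_{\theta\in\Theta}$. It is *incentive compatible* if

$$u_\theta(\gamma_\theta)\ge u_\theta(\gamma_{\theta'})\quad\text{for all }\theta\ne\theta'.\tag{2.3}$$

For $q\in\Delta(\Theta)$, let $u_q\equiv\sum_\theta q_\theta u_\theta$. A mechanism is *strict* if all the inequalities in (2.3) are strict and $\inf_q\{q\cdot v(\gamma)-\underline k(u_q)\}>0$.

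**Assumption 3.** *For every $\theta$, there is a strict mechanism $\gamma$ in which $\gamma_\theta$ is a lottery over pure obedient profiles and $u_\theta(\gamma_\theta)<\overline k(u_\theta)$.*

This assumption gives play somewhere to go once type $\theta$ is almost known. The payoffs in these mechanisms may be very low. Proposition 1 gives a simple sufficient condition, and Proposition 2 shows that the assumption cannot be dropped.

## 3 Results

Under a strategy profile $\sigma$, type $\theta$'s *discounted frequency* of $(a,b)$ is

$$G^\sigma_\theta(a,b)\equiv\mathbb E^\sigma\Big[\sum_{t=0}^\infty(1-\delta)\delta^t\,\mathbf 1\{(a_t,b_t)=(a,b)\}\ \Big|\ \theta\Big].$$

Let $\mathcal G(\delta,\pi)$ be the set of profiles $G^\sigma=(G^\sigma_\theta)_{\theta\in\Theta}$ with $\sigma\in\mathrm{NE}(\delta,\pi)$. Define

$$\mathcal M^-\equiv\{\gamma\in\mathcal O^\Theta\mid (2.3)\text{ holds and } q\cdot v(\gamma)\ge\underline k(u_q)\text{ for all }q\in\Delta(\Theta)\},$$

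$$\mathcal M^+\equiv\{\gamma\in\mathcal O^\Theta\mid (2.3)\text{ holds and } q\cdot v(\gamma)\ge\underline v(u_q)\text{ for all }q\in\Delta(\Theta)\}.$$

**Theorem 1.** *Under Assumptions 1, 2 and 3:*

1. *For every $\gamma\in\mathcal M^-$ and $\varepsilon>0$, there is $\underline\delta<1$ such that whenever $\delta>\underline\delta$, some element of $\mathcal G(\delta,\pi)$ is within $\varepsilon$ of $\gamma$.*
2. *For every $\varepsilon>0$, there is $\underline\delta<1$ such that whenever $\delta>\underline\delta$, every element of $\mathcal G(\delta,\pi)$ is within $\varepsilon$ of $\mathcal M^+$.*

The second statement follows from familiar arguments. The myopic players learn to predict each type's action, each type can imitate every other type, and all types can best reply according to $u_q$. Our contribution is the first statement.

The complete information bound $\overline k$ appears in neither set. In particular, the mechanism that gives each type his favorite element of $\mathcal O$ is incentive compatible, and it belongs to $\mathcal M^-$ by (2.2).

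**Corollary 1.** *Under Assumptions 1, 2 and 3, each type's highest equilibrium payoff converges to his mixed Stackelberg payoff as $\delta\to1$. All types can approach these payoffs in the same equilibrium.*

A *common punishment* is a profile that, for every type $\theta$, is a stage-game Nash equilibrium with payoff $\underline v(u_\theta)$. When $Y=A$, we say that the *noise is at most $\eta$* if $\rho(a\mid a,b)\ge1-\eta$ for all $(a,b)$. The *noiseless version* of Assumption 3 replaces $\underline k$ with $\underline v$, and $\overline k(u_\theta)$ with type $\theta$'s highest payoff from a pure obedient profile. It is a condition on stage payoffs alone.

**Theorem 2.**

1. *Suppose Assumptions 1, 2 and 3 hold and there is a common punishment. As $\delta\to1$, $\mathcal G(\delta,\pi)$ converges in Hausdorff distance to the polytope*
$$\big\{\gamma\in\mathcal O^\Theta\ \big|\ u_\theta(\gamma_\theta)\ge u_\theta(\gamma_{\theta'})\text{ and }u_\theta(\gamma_\theta)\ge\underline v(u_\theta)\text{ for all }\theta,\theta'\big\}.\tag{3.1}$$
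2. *Suppose Assumption 2 and the noiseless version of Assumption 3 hold. For every $\varepsilon>0$ there is $\eta>0$ such that, for every full-support $\rho$ with noise at most $\eta$, the Hausdorff distance between $\mathcal G(\delta,\pi)$ and $\mathcal M^+$ is less than $\varepsilon$ for all $\delta$ close enough to $1$.*

For intuition, consider a firm that is supposed to randomize its effort. It is willing to do so only if good signals raise its continuation value. After many good signals, the only way to deliver that value is to let it shirk while it is trusted. This is impossible if its type is known. It is possible if good signals persuade consumers that they probably face another type, who works.

The other type must remain plausible for a long time. Yet his promised payoff must sometimes be cut, or the promises to both types would grow without bound. Under perfect monitoring these needs conflict: a type whose promise is cut after an action strictly avoids that action, so observing it rules him out. Under noisy monitoring, the same cut lowers his probability only by a bounded factor. This is why noise enlarges the equilibrium set here, in contrast to the complete information result of Kandori (1992).

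## 4 Economic Applications

We first give a convenient way to verify Assumption 3.

**Proposition 1.** *Assumption 3 holds if some lottery $\gamma^\circ$ over pure obedient profiles has the following properties.*

1. *$u_\theta(\gamma^\circ)<\overline k(u_\theta)$ for all $\theta$, and $\inf_q\{u_q(\gamma^\circ)-\underline k(u_q)\}>0$.*
2. *For all $\theta\ne\theta'$, some element of $\mathcal O$ is strictly worse than $\gamma^\circ$ for $\theta$ and strictly better for $\theta'$.*

The second property is generic when $|A|\ge3$. There are then at least three pure obedient profiles, and we can perturb $\gamma^\circ$ to put weight on all of them without losing the first property. The second holds if, on these profiles, $u_\theta$, $u_{\theta'}$ and the constant function are linearly independent for all $\theta\ne\theta'$.

**Product Choice Game:** A firm with private cost $c$ chooses high or low effort, and each consumer chooses a high-end or a low-end product:

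| | $h$ | $l$ |
|---|---|---|
| $H$ | $1-c,\ 2-\alpha^*$ | $-c,\ 1$ |
| $L$ | $1,\ -\alpha^*$ | $0,\ 0$ |

A consumer is willing to choose $h$ when $H$ has probability at least $\alpha^*\in(0,1)$. The signal is good with probability $p_H$ after $H$ and $p_L$ after $L$, where $0<p_L<p_H<1$. Let $c^*\equiv(p_H-p_L)/(1-p_L)$. Inducing effort in (2.1) requires a penalty of $c/(p_H-p_L)$ after a bad signal, so $\overline k(u_c)=\max\{0,1-c/c^*\}$ for $c>0$.

Let $P$ and $E$ be the frequencies of $h$ and $H$. The firm's payoff is $P-cE$, and obedience amounts to

$$0\le P\le1,\qquad\alpha^*P\le E\le P+\alpha^*(1-P).\tag{4.1}$$

If all costs lie in $(0,c^*)$, then $(L,l)$ is a common punishment. A lottery between $(L,l)$ and $(H,h)$ with small weight on the latter lies in the interior of the region (4.1), and it satisfies the conditions of Proposition 1. Theorem 2 then gives the following.

**Claim 1.** *Suppose there are at least two costs, all in $(0,c^*)$. The limit equilibrium frequencies $(P_c,E_c)$ are exactly those that satisfy (4.1) and $P_c-cE_c\ge\max\{0,\ P_{c'}-cE_{c'}\}$ for all $c,c'$.*

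Thus a firm with a lower cost works and sells at least as often in every limit equilibrium. Every type can earn almost $1-\alpha^*c$, even when $\overline k(u_c)$ is close to zero. Once the signal is too noisy, however, trade in the high-end product stops altogether.

**Proposition 2.** *Suppose there are two costs, with $c^*\le c<c'$. For every $\delta$ and $\pi$, the profile $(L,l)$ is played in every period of every equilibrium.*

Monitoring therefore has a threshold effect. Improving it has no value while $c^*$ is below both costs, and it has no effect on the limit set once $c^*$ is above both.

**Entry Deterrence Game:** Read $H$ as fighting and $h$ as staying out. As in Kreps and Wilson (1982), the incumbent is either *normal*, with cost $c\in(0,1)$, or *tough*, with cost $-K<0$.

**Claim 2.** *Suppose $p_H$ is close enough to $1$ and $p_L$ to $0$. Every $(P,E)$ that satisfies (4.1) and $P-cE\ge1-c$ is a limit equilibrium frequency of the normal type. Conversely, every such limit satisfies (4.1) and*

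$$P-cE\ge1-c-\frac{1}{1+K(1-\alpha^*)}.$$

As $K\to\infty$, the normal type's lowest frequency of fighting tends to $\alpha^*(1-c)/(1-\alpha^*c)$. This is the bound that Li and Pei (2021) derive with a commitment type. In their model, behavior lies on the segment $P-cE=1-c$. Here it fills the whole region above that segment. For example, the incumbent can deter nearly all entry while fighting with frequency close to $\alpha^*$.

## 5 Discussions of Modeling Assumptions and Results

**The Role of Assumption 3:** Proposition 2 shows that some such assumption is needed, but we do not claim that ours is the weakest. It fails in the product choice game when $c^*$ lies between the costs. It also fails in trust games where effort is costless whenever the firm is not trusted.

**The Participation Constraint:** With fixed noise and no common punishment, $\mathcal M^-$ can be smaller than $\mathcal M^+$. We do not determine which mechanisms between the two are attainable. This gap concerns only low payoffs and does not affect Corollary 1.

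**Commitment Types:** Our proof adjusts the behavior of every type. It therefore covers types who enjoy a particular action, as in Claim 2, but not types who follow an exogenous strategy.

**Order of Limits:** We fix the prior, the payoffs and the signal before sending $\delta$ to $1$. The required patience can be extreme when one type is very unlikely, when types are very similar, or when the noise is very small.

## 6 Conclusion

We show that, under noisy monitoring, the behavior of a privately informed patient player can be described by a static mechanism design problem. In games with a common punishment, finitely many linear inequalities give the exact limit set. Under our assumptions, the classical upper bounds on payoffs against short-run opponents do not survive the combination of payoff uncertainty and noise, however small each is.

## Appendix A: Overview of Proofs

Write $u(a,b)\equiv(u_\theta(a,b))_{\theta\in\Theta}$, and let $e_\theta$ be the unit vectors of $\mathbb R^\Theta$. Norms are Euclidean. Our construction considers only histories at which all previous player 2s have followed their strategies, since play elsewhere affects no one's incentives.

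**Equilibrium Construction:** A *stage scheme* at belief $\mu\in\Delta(\Theta)$ consists of mixed actions $(\alpha_\theta)_{\theta\in\Theta}$ and $\beta$, and a *transfer* $x:B\times Y\to\mathbb R^\Theta$. We require that $(\sum_\theta\mu_\theta\alpha_\theta,\beta)\in\Gamma$ and that, for every $\theta$,

$$u_\theta(a,\beta)+\mathbb E_{a,\beta}x_\theta\le0\quad\text{for all }a,\text{ with equality on }\mathrm{supp}(\alpha_\theta).\tag{A.1}$$

We call the left side of (A.1) type $\theta$'s *net payoff*. Given $v_0\in\mathbb R^\Theta$, the realized transfers $x_t$ define an *account*

$$v_{t+1}\equiv\delta^{-1}\big(v_t+(1-\delta)x_t\big).\tag{A.2}$$

The first lemma is a form of self-generation (Abreu, Pearce and Stacchetti 1990).

**Lemma A.1.** *Suppose every public history is assigned a stage scheme at the Bayesian posterior, and the account is bounded uniformly over histories. Then these schemes form an equilibrium with payoff vector $v_0$.*

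*Proof.* Player 2 best replies by definition. By (A.1) and (A.2), the conditional expectation of $(1-\delta)u_\theta(a,b_t)+\delta v_{t+1,\theta}$ is at most $v_{t,\theta}$ for every $a$, with equality for prescribed actions. Iterating and using boundedness, no strategy gives type $\theta$ more than $v_{0,\theta}$, and the prescribed one gives exactly that. ∎

Our task is thus to keep the account bounded along *every* signal path. An initial phase produces the desired frequencies. Play is then divided into blocks, each of which pushes the account toward a target. If the posterior becomes exponentially concentrated on one type, the target moves to a point provided by Assumption 3.

**Two Scoring Rules:** Fix $b\in B$, a completely mixed $\alpha\in\Delta(A)$, a function $g:A\to\mathbb R$, and $\varepsilon>0$. Write $\rho_{\alpha'}$ for the signal distribution under $(\alpha',b)$, and $\mathbb E_a$ for $\mathbb E_{a,b}$.

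A *split* at weight $m\in(0,1)$ is a pair $\alpha',\alpha''\in\Delta(A)$ with $m\alpha'+(1-m)\alpha''=\alpha$. One type, who has probability $m$, plays $\alpha'$, and the others play $\alpha''$. After signal $y$, his posterior probability $m(y)$ satisfies

$$\frac{m(y)}{m}=\frac{\rho_{\alpha'}(y)}{\rho_\alpha(y)},\qquad\frac{1-m(y)}{1-m}=\frac{\rho_{\alpha''}(y)}{\rho_\alpha(y)}.$$

Both ratios lie in $[\underline\rho,1/\underline\rho]$. We say that $s:Y\to\mathbb R$ *enforces* $\alpha'$ if $g(a)+\mathbb E_as\le0$ for all $a$, with equality on $\mathrm{supp}(\alpha')$.

**Lemma A.2.** *There is $C>0$ such that, for every $m\in(0,1)$, there are a split and a number $U\in[g(\alpha)-\varepsilon,\ \max g+C\log(1/\underline\rho)]$ for which $\alpha'$ is enforced by*

$$s(y)=C\log\frac{1-m(y)}{1-m}-U.$$

*Proof.* Let $D$ denote relative entropy. Let $\alpha''$ minimize

$$g(\alpha'')+C\,D(\rho_{\alpha''}\,\|\,\rho_\alpha)\quad\text{over }\{\alpha''\in\Delta(A)\mid(1-m)\alpha''\le\alpha\},$$

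and let $\alpha'\equiv(\alpha-(1-m)\alpha'')/m$. Since $\alpha$ is feasible, $D(\rho_{\alpha''}\|\rho_\alpha)\le(\max g-\min g)/C$. By Pinsker's inequality and linear independence, $\alpha''\to\alpha$ as $C\to\infty$, uniformly in $m$. Fix $C$ so large that $\alpha''$ is completely mixed and $g(\alpha'')\ge g(\alpha)-\varepsilon$.

Let $\Phi(a)\equiv g(a)+C\,\mathbb E_a\log(\rho_{\alpha''}/\rho_\alpha)$. Moving mass in $\alpha''$ from $a$ to $a'$ changes the objective at rate $\Phi(a')-\Phi(a)$. If $\alpha'(a')>0$, this move is feasible for every $a$. Hence $\alpha'$ is supported on the maximizers of $\Phi$, and $s$ enforces it when $U\equiv\max\Phi$. The upper bound on $U$ is immediate. For the lower bound,

$$U\ge\sum_a\alpha''(a)\Phi(a)=g(\alpha'')+C\,D(\rho_{\alpha''}\|\rho_\alpha)\ge g(\alpha)-\varepsilon.\qquad∎$$

Under this rule, $m$ can fall exponentially fast. The second rule is used when $m$ is small. It attaches a large penalty to such a fall at almost no cost.

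**Lemma A.3.** *Let $\omega\in(0,1)$ satisfy $\omega(\max g-\min g)\le\varepsilon$. For every $m\le\min_a\alpha(a)$ and $Z>0$, there are a split and a number $U\in[g(\alpha)-\varepsilon,\ \max g+Z]$ for which $\alpha'$ is enforced by*

$$s(y)=Z-Z\big(m/m(y)\big)^\omega-U.$$

*Proof.* Let $I(\alpha')\equiv1-\sum_y\rho_\alpha(y)^\omega\rho_{\alpha'}(y)^{1-\omega}$, and let $\alpha'$ maximize

$$J(\alpha')\equiv g(\alpha')+\frac{Z}{1-\omega}I(\alpha')$$

over $\Delta(A)$. The bound on $m$ ensures that $\alpha''\equiv(\alpha-m\alpha')/(1-m)$ is a mixed action.

By the first-order conditions, $\alpha'$ is supported on the maximizers of $g(a)+Z-Z\,\mathbb E_a[(\rho_\alpha/\rho_{\alpha'})^\omega]$. Let $U$ be the maximum. Then $s$ enforces $\alpha'$ and $U\le\max g+Z$. Averaging over $\alpha'$ and using $J(\alpha')\ge J(\alpha)=g(\alpha)$,

$$U=g(\alpha')+ZI(\alpha')=\omega g(\alpha')+(1-\omega)J(\alpha')\ge g(\alpha)-\varepsilon.\qquad∎$$

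## Appendix B: Proof of Statement 1 of Theorem 1

By Assumption 1, there are a vector-valued function $x^0$ and, for each $\hat a\in A$, a scalar function $\zeta_{\hat a}$ on $B\times Y$ such that

$$\mathbb E_{a,b}x^0=-u(a,b),\qquad\mathbb E_{a,b}\zeta_{\hat a}=-\mathbf 1\{a\ne\hat a\}\qquad\text{for all }(a,b).$$

Under $x^0$, every type has net payoff zero from every action. Fix two distinct actions $a_1,a_2$. In an *idle* period, all types play $a_1$ and the transfer is $x^0$. When we do not specify player 2's action, she plays a best reply to the average action under the current posterior.

The posterior does not move when all types play the same mixed action. In any period, each type's probability is multiplied by at least $\underline\rho$. Let $f(\lambda)\equiv\max_{\gamma\in\mathcal O}\lambda\cdot u(\gamma)$.

### Step 1: Blocks

A *block* of length $T$ at belief $\mu$ assigns stage schemes to all histories of fewer than $T$ periods, with beliefs updated from $\mu$. Let $X_t$ be the sum of the first $t$ transfers, and let $\mu'$ be the final posterior. A *$(\lambda,k,M)$-block* is one in which, along every path,

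$$\lambda\cdot X_T\le-kT,\tag{B.1}$$

$$|X_t|\le MT\ \text{ for all }t\le T,\qquad\mu'_\theta\ge T^{-M}\mu_\theta\ \text{ for all }\theta.\tag{B.2}$$

This definition is unaffected by multiplying $(\lambda,k)$ by a positive number.

**Lemma B.1.** *In each of the following cases there is $M$ such that, for all large $T$, a $(\lambda,k,M)$-block exists at every full-support belief.*

- *(a) $\lambda$ has at least two positive coordinates, and $k$ is arbitrary.*
- *(b) $\lambda=-q$ with $q\in\Delta(\Theta)$, and $k<-\underline k(u_q)$.*
- *(c) $\lambda=e_\theta$ and $k<\overline k(u_\theta)$.*
- *(d) $\lambda$ has a positive and a negative coordinate, and $k\le\lambda\cdot u(\hat a,\hat b)$ for a pure obedient profile $(\hat a,\hat b)$.*

*In addition:*

- *(e) If $\lambda_\theta>0$ and $k<f(\lambda)$, there are $M$ and $\kappa>0$ such that, for all large $T$, a $(\lambda,k,M)$-block exists at every full-support belief with $1-\mu_\theta\ge e^{-\kappa T}$.*

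*Proof.* **(a)** Let $\lambda_\theta,\lambda_{\theta'}>0$. In the first period, type $\theta$ plays $a_1$, all other types play $a_2$, and the transfer is

$$x=x^0+\frac{NT\zeta_{a_1}}{\lambda_\theta}e_\theta-\frac{NT(1+\zeta_{a_1})}{\lambda_{\theta'}}e_{\theta'}.$$

The net payoffs of $\theta$ and $\theta'$ are $-NT\mathbf 1\{a\ne a_1\}/\lambda_\theta$ and $-NT\mathbf 1\{a=a_1\}/\lambda_{\theta'}$, so (A.1) holds. The remaining periods are idle. Since $\lambda\cdot x=\lambda\cdot x^0-NT$, (B.1) holds for a large constant $N$. The posterior moves only once, so (B.2) holds.

**(b) and (c)** Suppose $(\alpha,\beta,z,k')$ satisfies (2.1) for $g=u_q$. In every period, let all types play $\alpha$, let player 2 play $\beta$, and give each type $\theta'$ the transfer

$$x_{\theta'}=x^0_{\theta'}-q\cdot x^0+z-k'.$$

Every type's net payoff is $u_q(a,\beta)+\mathbb E_{a,\beta}z-k'$, so (A.1) holds. Moreover, $q\cdot x=z-k'$. For (b), take $z\ge0$ and $k'\le-k$. For (c), take $q=e_\theta$, $z\le0$ and $k'\ge k$. Transfers are bounded and the posterior is constant.

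**(d)** Let $\lambda_\theta>0>\lambda_{\theta'}$. Let $z\equiv\lambda\cdot x^0+\lambda\cdot u(\hat a,\hat b)$, so that $\mathbb E_{\hat a,\hat b}z=0$. In every period, $(\hat a,\hat b)$ is played and

$$x=x^0+\frac{N\zeta_{\hat a}-z}{\lambda_\theta}e_\theta+\frac{N\zeta_{\hat a}}{|\lambda_{\theta'}|}e_{\theta'},\qquad N\equiv\max|z|.$$

Then (A.1) holds and $\lambda\cdot x=-\lambda\cdot u(\hat a,\hat b)$. Again, transfers are bounded and the posterior is constant.

**(e)** The set of mixed actions to which a given $b$ best replies is convex. So by Assumption 2, we can find $\varepsilon>0$, a completely mixed $\alpha$, and $b\in\mathrm{BR}_2(\alpha)$ such that $g(a)\equiv\lambda\cdot u(a,b)$ satisfies $g(\alpha)\ge k+3\varepsilon$. Take $C$ and $\omega$ from Lemmas A.2 and A.3. Since $m(y)\le m/\underline\rho$, there is $m^*\in(0,\min_a\alpha(a)]$ such that every split at a weight $m\le m^*$ satisfies

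$$C\,\Big|\log\frac{1-m(y)}{1-m}\Big|\le\varepsilon\quad\text{for all }y.\tag{B.3}$$

Let $\nu\equiv\varepsilon\underline\rho\,m^*$ and $\kappa\equiv\varepsilon/(2C)$.

*Actions.* Player 2 plays $b$. Half of the probability on types other than $\theta$, namely $\varphi\equiv(1-\mu_\theta)/2$, is held in reserve and plays $\alpha$. The rest splits $\alpha$. Formally, let $m_0\equiv\mu_\theta/(1-\varphi)$. In period $t$ we choose a split $(\alpha'_t,\alpha''_t)$ at weight $m_t$ and set $m_{t+1}\equiv m_t(y_t)$. Type $\theta$ plays $\alpha'_t$, and every other type plays

$$\frac{\varphi\,\alpha+(1-\varphi)(1-m_t)\,\alpha''_t}{\varphi+(1-\varphi)(1-m_t)}.$$

By induction, the average action is $\alpha$ and type $\theta$'s posterior probability is $(1-\varphi)m_t$. The other types keep their relative probabilities, and their total is at least $\varphi$. Each of them therefore keeps at least half of his initial probability.

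*Transfers.* Let $Z_t\equiv\nu(m_0/m_t)^\omega$. If $m_t>m^*$, take the split and the function $s_t$ from Lemma A.2. Otherwise, take them from Lemma A.3 with $Z=Z_t$. Set

$$x_{\theta'}=x^0_{\theta'}\ \text{ for }\theta'\ne\theta,\qquad x_\theta=\frac1{\lambda_\theta}\Big(s_t-\sum_{\theta'\ne\theta}\lambda_{\theta'}x^0_{\theta'}\Big).$$

Type $\theta$'s net payoff is $(g(a)+\mathbb E_as_t)/\lambda_\theta$, and every other type's is zero. So (A.1) holds, and $\lambda\cdot x=s_t$.

*Telescoping.* Let $\psi_t\equiv C\log(1-m_t)-Z_t$. If $m_t>m^*$, then $Z_t\le\varepsilon\underline\rho$ and $Z_{t+1}\le\varepsilon$, so $|Z_{t+1}-Z_t|\le\varepsilon$. If $m_t\le m^*$, then (B.3) applies. In both cases,

$$s_t(y_t)\le\psi_{t+1}-\psi_t-g(\alpha)+2\varepsilon\le\psi_{t+1}-\psi_t-(k+\varepsilon).$$

Since $1-m_0\ge\varphi\ge e^{-\kappa T}/2$, we have $-\psi_0\le C(\kappa T+\log2)+\nu\le\varepsilon T$ for large $T$. Summing over periods and using $\psi_t\le-Z_t$ gives

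$$\lambda\cdot X_t+Z_t\le\varepsilon T-(k+\varepsilon)t.\tag{B.4}$$

*Stopping.* Let $N\equiv|k|+\max|\lambda\cdot x^0|+1$. Use the schemes above until the first time $\tau$ at which $\lambda\cdot X_\tau\le-NT$ or $\tau=T$. Any remaining periods are idle. If $\tau=T$, then (B.4) gives (B.1). If $\tau<T$, the choice of $N$ gives (B.1).

It remains to check (B.2). The bounds below are uniform over paths and admissible beliefs. For $t<\tau$ we have $\lambda\cdot X_t>-NT$, so (B.4) gives $|\lambda\cdot X_t|=O(T)$ and $Z_t=O(T)$. Hence $Z_\tau\le Z_{\tau-1}/\underline\rho=O(T)$, and the bounds on $U$ give $|s_{\tau-1}|=O(T)$. Thus $|\lambda\cdot X_t|=O(T)$ for all $t\le T$. The coordinates of $X_t$ other than $\theta$ are sums of bounded terms, so $|X_t|=O(T)$. Finally, type $\theta$'s probability is multiplied by $m_\tau/m_0=(\nu/Z_\tau)^{1/\omega}$, which is at least $T^{-M}$ for a suitable $M$. ∎

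### Step 2: Slack payoff vectors

Call $v\in\mathbb R^\Theta$ *slack* if

- $\lambda\cdot v<f(\lambda)$ for every $\lambda$ with exactly one positive coordinate, and
- $q\cdot v>\underline k(u_q)$ for every $q\in\Delta(\Theta)$.

Slack vectors form a convex set. If $\gamma$ is incentive compatible and $\theta$ is the only positive coordinate of $\lambda$, then

$$\lambda\cdot v(\gamma)\le\lambda\cdot u(\gamma_\theta)\le f(\lambda).\tag{B.5}$$

The first inequality is strict if $\gamma$ is strict and $\lambda$ has a negative coordinate.

Let $\gamma^{(\theta)}$ be the mechanism that Assumption 3 provides for type $\theta$, and let $\bar\gamma$ be the average of these mechanisms. It is strict, and by (2.2) it gives each type $\theta$ less than $f(e_\theta)$. So $v(\bar\gamma)$ is slack. By (B.5), mixing any element of $\mathcal M^-$ with a small amount of $\bar\gamma$ yields a slack payoff vector. It therefore suffices to approximate incentive compatible mechanisms whose payoff vectors are slack.

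Define the *anchor* $v^\theta$ by slightly lowering every coordinate of $v(\gamma^{(\theta)})$ other than $\theta$. If the reduction is small, then $q\cdot v^\theta>\underline k(u_q)$ for all $q$, and $v^\theta_{\theta''}>u_{\theta''}(\gamma^{(\theta)}_{\theta'})$ whenever $\theta''\ne\theta'$. If $\theta'$ is the only positive coordinate of $\lambda$, it follows that

$$\lambda\cdot v^\theta<\lambda\cdot u(\gamma^{(\theta)}_{\theta'})\quad\text{unless }\lambda\text{ is a multiple of }e_\theta.\tag{B.6}$$

Also, $v^\theta_\theta<\overline k(u_\theta)\le f(e_\theta)$. Hence every anchor is slack.

### Step 3: Keeping the account bounded

We use the following consequence of summation by parts. For any sequence $(x_j)$ with partial sums $X_t=\sum_{j<t}x_j$,

$$\sum_{j<t}\delta^jx_j\ \text{ is a convex combination of }X_1,\dots,X_t\text{ with weight }\delta^{t-1}\text{ on }X_t.\tag{B.7}$$

**Lemma B.2.** *Let $v^*$ be slack. There are $r,\kappa^*>0$ such that the following holds for all $\delta$ close to $1$. From any account $v$ with $|v-v^*|\le r$ and any belief with $\min_\theta\mu_\theta\ge e^{-\kappa^*/(1-\delta)}$, stage schemes can be assigned to all later histories so that the account stays in a fixed bounded set.*

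*Proof.* We use one *regime* for each $j\in\{0\}\cup\Theta$. Let $W_0$ be the convex hull of $v^*$ and the anchors, and let $W_\theta\equiv\{v^\theta\}$.

*Choosing blocks.* Fix a regime $j$ and a unit vector $\lambda$. Lemma B.1 applies with some $k>\max_{w\in W_j}\lambda\cdot w$:

- If $\lambda$ has at least two positive coordinates, use (a).
- If it has none, use (b).
- If its only positive coordinate differs from $j$, use (e).
- If its only positive coordinate is $j$, use (c) when $\lambda=e_j$. Otherwise use (d), which is possible by (B.6) because $\gamma^{(j)}_j$ is a lottery over pure obedient profiles.

In these blocks, $\lambda\cdot(w+X_T/T)$ is negative and bounded away from zero for $w\in W_j$. Since $X_T/T$ is bounded, the same blocks have this property for all directions in a neighborhood of $\lambda$. That neighborhood depends on neither $T$ nor the belief, and finitely many such neighborhoods cover the unit sphere.

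We thus obtain $r,M,\kappa>0$ with the following property. Let $T$ be large, and let the belief satisfy $1-\mu_\theta\ge e^{-\kappa T}$ for all $\theta\ne j$. Then for every unit vector $\lambda$ there is a block that satisfies (B.2) and, along every path,

$$\lambda\cdot(w+X_T/T)\le-2r\quad\text{for all }w\in W_j.\tag{B.8}$$

*One block.* Let $T\equiv\lceil\eta/(1-\delta)\rceil$, where $\eta>0$ is a small constant. For $\delta$ close to $1$, $\ell\equiv(1-\delta)T$ lies in $[\eta,2\eta]$.

Suppose the account is $v$, the *target* is $w\in W_j$, and $d\equiv|v-w|\le r$. Use the block in (B.8) with $\lambda=(v-w)/d$, or with any $\lambda$ if $d=0$. By (A.2), (B.2) and (B.7), the account stays in a fixed bounded set during the block and ends at

$$v'=\delta^{-T}\Big(v+(1-\delta)\sum_{t<T}\delta^tx_t\Big)=v+\ell\,(v+X_T/T)+O(\eta^2).$$

Here and below, the constants depend only on $r$, $M$ and $W_0$.

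If $d<r/2$, then $|v'-w|\le r/2+O(\eta)$. If $d\ge r/2$, then (B.8) gives $\lambda\cdot(v+X_T/T)\le-r$. Hence $|v'-w|^2\le d^2-2\ell rd+O(\eta^2)$, and so $|v'-w|\le d-\eta r+O(\eta^2)$. Fix $\eta$ so small that in both cases

$$|v'-w|\le r-\eta r/2.\tag{B.9}$$

*Moving the target.* Let $D_\theta\equiv-\log(1-\mu_\theta)$ at the current posterior. For large $T$, at most one type can have $D_\theta>\kappa T/2$. The target starts at $v^*$, and we apply two rules.

1. A block is played in regime $\theta$ if $D_\theta>\kappa T$ when it starts. If there is no such type, it is played in regime $0$.
2. If $D_\theta>\kappa T/2$ at the end of a block, the target moves a distance $\eta r/2$ toward $v^\theta$, or all the way if $v^\theta$ is closer than that. If there is no such type, the target stays put.

The target remains in $W_0$. By (B.9), each block starts with the account within $r$ of the target. Rule 1 ensures that the belief satisfies the condition for (B.8). We need only check that the target equals $v^\theta$ whenever the regime is $\theta$.

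Let $\kappa^*\equiv\kappa\eta/2$, so that $D_\theta\le\kappa T/2$ initially. By (B.2), each block raises $D_\theta$ by at most $M\log T$. If a block starts with $D_\theta>\kappa T$, then each of the preceding $\lfloor\kappa T/(2M\log T)\rfloor$ blocks ended with $D_\theta>\kappa T/2$. For $\delta$ close to $1$, this number exceeds $2\,\mathrm{diam}(W_0)/(\eta r)$. So the target has reached $v^\theta$, and the construction continues forever. ∎

### Step 4: The initial phase

Let $\gamma$ be incentive compatible, with $v^*\equiv v(\gamma)$ slack. Take $r$ and $\kappa^*$ from Lemma B.2. Fix $\Lambda>0$, let $n\equiv\lceil(1-\delta)^{-1/2}\rceil$, and set $v_0\equiv v^*$.

Play starts with $|\Theta|$ stretches of $n$ periods, one labeled by each type. In stretch $\theta$, type $\theta$ plays $a_1$, the other types play $a_2$, and the transfer is $x^0$. Let $\hat\theta$ be the label of a stretch with the highest average of $\zeta_{a_1}(b_t,y_t)$. Let $\chi\equiv v^*-u(\gamma_{\hat\theta})$. Then $\chi_{\hat\theta}=0$, and $\chi\ge0$ by incentive compatibility.

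Play continues in cycles of $n$ periods.

- In each of the first $n-1$ periods, the public randomization draws $b$ from the marginal of $\gamma_{\hat\theta}$. Player 2 plays $b$, all types play $\gamma_{\hat\theta}(\cdot\mid b)$, and the transfer is $x^0$. This is a stage scheme because $\gamma_{\hat\theta}\in\mathcal O$.
- In the last period, type $\hat\theta$ plays $a_1$, the other types play $a_2$, and the transfer is $x^0-n(1+\zeta_{a_1})\chi$. Type $\theta$'s net payoff is $-n\chi_\theta\mathbf 1\{a=a_1\}$, so (A.1) holds.

The initial phase ends at the first $t$ such that $|v_t-v^*|>r/2$ or $t\ge\Lambda/(1-\delta)$.

*Equilibrium.* The account moves by $O(1/n)$ per period, so it ends this phase within $r$ of $v^*$. The phase contains $O(n)$ cycles, so the posterior moves in only $O(n)$ periods. Each type therefore ends with probability at least $\underline\rho^{\,O(n)}\min_\theta\pi_\theta$, which exceeds $e^{-\kappa^*/(1-\delta)}$ for $\delta$ close to $1$. We continue as in Lemma B.2. By Lemma A.1, the result is an equilibrium $\sigma$.

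*Frequencies.* Let the true type be $\theta$, and first ignore the stopping condition on the account. The conditional mean of $\zeta_{a_1}$ is $0$ in stretch $\theta$ and $-1$ in the others. By Chebyshev's inequality, $\hat\theta=\theta$ with probability tending to $1$.

Condition on a history of the stretches with $\hat\theta=\theta$. The stretches contribute $O(n)$ to the partial sums of $x_t+v^*$. In each cycle, the conditional mean of $x_t+v^*$ is $\chi$ in the first $n-1$ periods and $-n\chi+O(1)$ in the last. So up to time $\Lambda/(1-\delta)$, the partial sums of these means are $O(n)$. The conditional variances sum to $O(n^3)$.

By Doob's maximal inequality, the largest partial sum of $x_t+v^*$ is $O(n^{3/2})$ in probability. Moreover,

$$v_t-v^*=\delta^{-t}(1-\delta)\sum_{j<t}\delta^j(x_j+v^*),$$

where $\delta^{-t}$ is bounded over this horizon and $1-\delta=O(n^{-2})$. By (B.7), $\max_t|v_t-v^*|\to0$ in probability.

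Hence, with probability tending to $1$, we have $\hat\theta=\theta$ and the initial phase lasts until $\Lambda/(1-\delta)$. The stretches and the last periods of the cycles have vanishing discounted weight. Every coordinate of $G^\sigma_\theta-\gamma_\theta$ is therefore at most $e^{-\Lambda}+o(1)$ in absolute value. Taking $\Lambda$ large completes the proof. ∎

## Appendix C: Proofs of Statement 2 of Theorem 1 and of Theorem 2

*Proof of Statement 2 of Theorem 1.* By compactness, it suffices to show that every limit of equilibrium frequencies as $\delta\to1$ belongs to $\mathcal M^+$. Fix an equilibrium $\sigma$.

Each type can use any other type's strategy, so $G^\sigma$ satisfies (2.3).

By full support, player 2's mixed action $\beta_t$ is part of a profile in $\Gamma$ almost surely, whatever player 1 does. Fix $q$, and consider the strategy that maximizes $u_q(\cdot,\beta_t)$ at every public history. Every type can use it, and the $q$-average of the resulting payoffs is at least $\underline v(u_q)$. Hence $\sum_\theta q_\theta u_\theta(G_\theta^\sigma)\ge\underline v(u_q)$.

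For obedience we use the entropy argument of Gossner (2011). Let $\alpha_t$ be the distribution of $a_t$ given the public history and $\xi_t$. Let $\alpha^\theta_t$ be the same distribution conditional also on $\theta$, and let $\mathbb E^\theta$ denote expectation conditional on $\theta$. By Bayes' rule,

$$\mathbb E^\theta\big[\log\mu_{t+1,\theta}-\log\mu_{t,\theta}\big]=\mathbb E^\theta\Big[D\big(\rho(\cdot\mid\alpha_t^\theta,b_t)\,\big\|\,\rho(\cdot\mid\alpha_t,b_t)\big)\Big].$$

These terms sum to at most $-\log\pi_\theta$. By Pinsker's inequality and linear independence, $\mathbb E^\theta\sum_t|\alpha^\theta_t-\alpha_t|^2\le R$ for a constant $R$ that depends on neither $\delta$ nor $\sigma$. The Cauchy–Schwarz inequality gives

$$\mathbb E^\theta\sum_t(1-\delta)\delta^t|\alpha_t^\theta-\alpha_t|\le\sqrt{R(1-\delta)}.$$

Now $G^\sigma_\theta=\mathbb E^\theta\sum_t(1-\delta)\delta^t\,\alpha^\theta_t\otimes\beta_t$, and replacing $\alpha^\theta_t$ with $\alpha_t$ yields an element of $\mathcal O$. So the distance from $G^\sigma_\theta$ to $\mathcal O$ vanishes as $\delta\to1$. ∎

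*Proof of Theorem 2.* Since $\mathcal M^-$ is compact, $\underline\delta$ in Statement 1 of Theorem 1 can be chosen independently of $\gamma$.

A common punishment is a stage-game Nash equilibrium for every $u_q$. Hence $\underline k(u_q)\le\sum_\theta q_\theta\underline v(u_\theta)$, and the polytope (3.1) is contained in $\mathcal M^-$. Taking $q=e_\theta$ shows that it contains $\mathcal M^+$. Since $\mathcal M^-\subset\mathcal M^+$, the three sets coincide, which proves the first statement.

For the second statement, let $R_b$ be the matrix with rows $\rho(\cdot\mid a,b)$. As the noise vanishes, $R_b$ tends to the identity, so Assumption 1 holds. Let $(\alpha,\beta)\in\Gamma$ attain $\underline v(u_q)$, and let $d(a)\equiv\underline v(u_q)-u_q(a,\beta)\ge0$. Set

$$z(b,\cdot)\equiv R_b^{-1}d+\iota,\qquad\text{where }\ \iota\equiv\max_b\|R_b^{-1}d-d\|_\infty.$$

Then $z\ge0$, and (2.1) holds with $k=\underline v(u_q)+\iota$. So $\underline k(u_q)\to\underline v(u_q)$, uniformly in $q$.

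Similarly, for a pure obedient profile $(\hat a,\hat b)$, take $d(a)\equiv\min\{0,\ u_\theta(\hat a,\hat b)-u_\theta(a,\hat b)\}$ and $z(b,\cdot)\equiv R_b^{-1}d-\iota\le0$. This gives $\liminf\overline k(u_\theta)\ge u_\theta(\hat a,\hat b)$. So the noiseless version of Assumption 3 implies Assumption 3 when the noise is small.

Finally, let $\bar\gamma$ be a mechanism that is strict in the noiseless sense, and fix a small $\varepsilon'>0$. For $\gamma\in\mathcal M^+$, the mechanism $(1-\varepsilon')\gamma+\varepsilon'\bar\gamma$ is incentive compatible. It satisfies the participation constraints of $\mathcal M^+$ with a positive margin that is independent of $\gamma$ and $q$. It therefore belongs to $\mathcal M^-$ when the noise is small. Theorem 1 completes the proof. ∎

## Appendix D: Proofs of Propositions 1 and 2 and of Claim 2

*Proof of Proposition 1.* We adapt the pairwise construction of Abreu, Dutta and Smith (1994). For types $i\ne j$, let $\gamma^{ij}\in\mathcal O$ be strictly worse than $\gamma^\circ$ for $i$ and strictly better for $j$. For a set $Q$ of ordered pairs, let $\gamma^Q$ be the mechanism that draws $(i,j)$ uniformly from $Q$ and gives each type whichever of $\gamma^\circ$ and $\gamma^{ij}$ he prefers. It is incentive compatible, and both constraints between $i$ and $j$ are strict when $(i,j)\in Q$.

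Fix $\theta$. Let $Q$ consist of the pairs $(\theta,j)$, so that $\gamma^Q_\theta=\gamma^\circ$, and let $Q'$ consist of all pairs. Give $\gamma^\circ$ to type $\theta$, and give $(1-\varepsilon)\gamma_j^Q+\varepsilon\gamma_j^{Q'}$ to each $j\ne\theta$. For small $\varepsilon>0$, all incentive constraints are strict. Shrinking every lottery toward $\gamma^\circ$ by a common factor keeps them strict. Once the lotteries are close to $\gamma^\circ$, the first property gives the remaining requirements of Assumption 3. ∎

*Proof of Proposition 2.* Fix $\delta$. Let $V(\mu)$ be the supremum of type $c$'s equilibrium payoffs when his prior probability is $\mu\in(0,1)$. At an on-path history, continuation play is an equilibrium for the current posterior.

Let $w(y)$ and $w'(y)$ be the expected continuation values of types $c$ and $c'$ after the good signal $\overline y$ or the bad signal $\underline y$. They satisfy $w\ge w'\ge0$. Type $c$ is willing to play $H$ if and only if

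$$\delta(p_H-p_L)\big(w(\overline y)-w(\underline y)\big)\ge(1-\delta)c,\tag{D.1}$$

and he strictly prefers $H$ if the inequality is strict. The analogous statement holds for type $c'$. It therefore suffices to show that $V\equiv0$.

Suppose $V(\mu)>0$. Take an equilibrium with a positive payoff, and consider the first period in which $H$ is played with positive probability. The posterior is still $\mu$. Some type is willing to play $H$, so $\delta w(\overline y)\ge(1-\delta)c$. Hence $V(\mu)\ge(1-\delta)p_Lc$.

Let $\mu^*\equiv\sup\{\mu\mid V(\mu)>0\}$, and let $\overline V$ be the largest limit of $V(\mu_n)$ along sequences $\mu_n\to\mu^*$. The previous paragraph shows that $\overline V>0$. Take equilibria whose priors tend to $\mu^*$ and whose payoffs for type $c$ tend to $\overline V$. Condition on a realization of $\xi_0$ that gives type $c$ at least his expected payoff, and pass to a subsequence along which first-period actions and continuation values converge. Let $\alpha$ and $\alpha'$ be the two types' limit probabilities of $H$.

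We claim that $\alpha=\alpha'$ if $\mu^*<1$.

- If $\alpha>\alpha'$, the good signal takes the posterior above $\mu^*$, so $w(\overline y)=0$. Then (D.1) fails, although $\alpha>0$.
- If $\alpha<\alpha'$, the bad signal takes the posterior above $\mu^*$, so $w(\underline y)=w'(\underline y)=0$. Since type $c'$ is willing to play $H$ and $w\ge w'$, (D.1) holds strictly. Then $\alpha=1$, a contradiction.

So either $\alpha=\alpha'$ or $\mu^*=1$. In both cases, the posteriors tend to $\mu^*$, which gives $w\le\overline V$, and the consumer's limit belief about $H$ is $\alpha$. If she plays $l$ for sure in the limit, then $\overline V\le\delta\overline V$. Otherwise $\alpha\ge\alpha^*>0$, so (D.1) holds and

$$\overline V\le(1-\delta)(1-c)+\delta w(\overline y)-\delta(1-p_H)\big(w(\overline y)-w(\underline y)\big)\le(1-\delta)\Big(1-\frac c{c^*}\Big)+\delta\overline V.$$

Either way $\overline V\le0$, a contradiction. ∎

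*Proof of Claim 2.* Let $c_q\in[-K,c]$ be the average cost under $q$, so that $\underline v(u_q)=\max\{0,-c_q\}$. Let $\gamma^\circ$ put weight $P^\circ\in(K/(1+K),1)$ on $(H,h)$ and the rest on $(L,l)$. Then $\underline v(u_q)<P^\circ(1-c_q)<u_q(H,h)$ for all $q$, and $(P^\circ,P^\circ)$ is interior to the region (4.1). By the limits of $\underline k$ and $\overline k$ established in Appendix C, Proposition 1 applies when the signal is accurate enough.

Suppose $(P,E)$ satisfies (4.1) and $P-cE\ge1-c$. Give it to the normal type, and give $(1,1)$ to the tough type. This mechanism is incentive compatible. Its $q$-average payoff is at least $1-c_q$, which is at least the payoff of a stage-game Nash equilibrium for $u_q$. So it belongs to $\mathcal M^-$.

Conversely, in any element of $\mathcal M^+$, the tough type's frequencies $(P',E')$ satisfy $P'+KE'\ge K$ and $1-E'\ge(1-\alpha^*)(1-P')$. Hence $1-P'\le1/(1+K(1-\alpha^*))$. By incentive compatibility, the normal type receives at least $P'-c$. Both parts now follow from Theorem 1. ∎
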